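\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^N_+}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\allowdisplaybreaks

\begin{document}
\title{Isolated Singularities of Critical Elliptic PDEs\\ without the Monotonicity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of
\[
\Delta u+\lambda\frac{u^{2^*(s)-1}}{|x|^s}+u^{\frac{N+2}{N-2}}=0\ \text{ in }\rn,\qquad u=0\ \text{ on }\partial\rn\setminus\{0\},
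\]
where $\lambda<0$ and $0<s\le2$. The monotonicity condition behind the Caffarelli-Gidas-Spruck theory fails for this equation, and Li and Lin asked how its solutions behave at the singularity. We prove that for $\frac{N-2}{N-1}<s<\frac{N-2}2$ they can grow faster than any prescribed function. The same happens at interior singularities of equations with constant coefficients. In particular, the Caffarelli-Gidas-Spruck upper bound and asymptotic symmetry hold for $-\Delta u+u=u^{\frac{N+2}{N-2}}$ if and only if $N\le5$.
\end{abstract}

\section{Introduction}

Let $N\ge3$, $0<s\le2$ and $2^*(s)=\frac{2(N-s)}{N-2}$. We write
\[
m=\frac{N-2}2,\qquad p=\frac{N+2}{N-2},\qquad \gamma=\frac sm,\qquad q=2^*(s)-1=p-\gamma .
\]
This paper concerns the effect of an absorption term on isolated singularities of the critical equation. For $\lambda<0$ we consider positive classical solutions of the boundary problem
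\begin{equation}\label{bdry}
\begin{cases}
\Delta u+\lambda\dfrac{u^q}{|x|^s}+u^p=0&\text{in }\rn,\\
u=0&\text{on }\partial\rn\setminus\{0\},
\end{cases}
\end{equation}
and of its interior counterpart with constant coefficients,
\begin{equation}\label{int}
\Delta u+\lambda u^q+u^p=0\quad\text{in }B_R\setminus\{0\}.
\end{equation}

The model for the subject is the theorem of Caffarelli, Gidas and Spruck \cite{CGS}. Denote by $\bar u(r)$ the mean of $u$ on $\partial B_r$.

\begin{athm}\label{A}
If $u>0$ and $\Delta u+u^p=0$ in $B_R\setminus\{0\}$, then as $x\to0$,
\begin{equation}\label{cgs}
u(x)=O(|x|^{-m})\qquad\text{and}\qquad u(x)=(1+o(1))\,\bar u(|x|).
\end{equation}
\end{athm}

Moreover, if the singularity is not removable, then $|x|^mu$ is asymptotic to a periodic function of $\log|x|$; see \cite{CGS,KMPS}. Theorem~\ref{A} extends to equations $\Delta u+g(x,u)+u^p=0$ under hypotheses of which the main one is that
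\begin{equation}\label{mono}
t^{-p}g(x,t)\ \text{ is nonincreasing for large }t;
\end{equation}
see \cite{CGS,CL1,Li}. For the Yamabe equation of a metric which is not flat, see \cite{M,XZ,HXZ}. Boundary singularities without absorption are studied in \cite{BPV,DMP,X1,X2}.

Condition \eqref{mono} fails for \eqref{bdry} and \eqref{int}. Equation \eqref{bdry} arose in the work of Li and Lin on problems with two Sobolev-Hardy critical exponents, where they proved the following result \cite[Theorem 1.3]{LL}.

\begin{athm}
For $\lambda\le0$, equation \eqref{bdry} has no positive solution in $H^1_{loc}(\overline{\rn})$.
\end{athm}

They pointed out that the known proofs of the bound $u=O(|x|^{-m})$ do not apply when $\lambda<0$, and they posed the problem of finding the asymptotic behavior at a nonremovable singularity. (This is not the existence problem that also carries their names, for which see \cite{HL}.) Our first theorem shows that the bound is false and that nothing can replace it, provided that
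\begin{equation}\label{range}
\frac{N-2}{N-1}<s<\frac{N-2}2 .
\end{equation}
This range is nonempty for every $N\ge4$, and it contains $[1,2]$ for $N\ge7$.

\begin{thm}\label{T1}
Assume \eqref{range} and $\lambda<0$. There are constants $C,d>0$ with the following property. For every sequence $(n_j)_{j\in\Z}$ of nonnegative integers there are a solution $u$ of \eqref{bdry} and points $x_j=|x_j|e_N$, with $x_0=e_N$ and $9d\le\log(|x_{j+1}|/|x_j|)\le11d$, such that
\begin{itemize}
\item[(i)] $u\ge C^{-1}x_N|x|^{-N/2}$ in $\rn$, and $u\le Cx_N|x|^{-N/2}$ outside the balls $B(x_j,d|x_j|)$;
\item[(ii)] $u\le Cu(x_j)$ in $B(x_j,d|x_j|)$, and
\[
C^{-1}(1-\gamma)^{-n_j}\le\log\big(|x_j|^mu(x_j)\big)\le C(1-\gamma)^{-n_j}.
\]
\end{itemize}
In particular, for every continuous $\varphi:(0,1)\to(0,\infty)$ there is a solution with $\limsup_{x\to0}u(x)/\varphi(|x|)=\infty$.
\end{thm}

Even the solutions which satisfy $u=O(|x|^{-m})$ need not be asymptotically periodic. It suffices to take $n_j\in\{0,n\}$, with $n$ large, in alternating blocks of increasing length.

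Neither the boundary nor the weight $|x|^{-s}$ is responsible for this behavior.

\begin{thm}\label{T2}
Let $\lambda<0$, and assume either \eqref{range} or $(N,s)=(6,2)$. For some $R>0$, equation \eqref{int} has a positive solution such that
\[
\limsup_{x\to0}|x|^mu(x)=\infty\qquad\text{and}\qquad\lim_{r\to0}r^m\min_{\partial B_r}u=0 .
\]
Thus both statements in \eqref{cgs} fail. Under \eqref{range}, one can also achieve $\limsup_{x\to0}u(x)/\varphi(|x|)=\infty$ for any given $\varphi$ as above.
\end{thm}

The upper limit in \eqref{range} is sharp, in the following sense.

\begin{thm}\label{T3}
Let $\lambda<0$ and $\frac{N-2}2<s\le2$.
\begin{itemize}
\item[(i)] Every positive solution of \eqref{int} satisfies \eqref{cgs}.
\item[(ii)] A solution of \eqref{bdry} with $u\ge cx_N|x|^{-N/2}$ near $0$, $c>0$, satisfies $u=O(|x|^{-m})$ as $x\to0$ in each cone $\{x_N\ge\theta|x|\}$, $\theta>0$.
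\end{itemize}
\end{thm}

For $s=2$ we have $q=1$, and Theorems \ref{T2} and \ref{T3} cover all dimensions.

\begin{cor}
The estimates \eqref{cgs} hold at every isolated singularity of every positive solution of
\[
-\Delta u+u=u^{\frac{N+2}{N-2}}
\]
if and only if $N\le5$. For $N\ge7$ there is no bound at all on the rate of growth.
\end{cor}

We do not decide the cases $s\le\frac{N-2}{N-1}$, or $s=\frac{N-2}2$ with $N\le5$. Nor do we know whether the extra restrictions in Theorem~\ref{T3}(ii) can be removed.

Arbitrarily large singular solutions of $\Delta u+K(x)u^p=0$ were found by Taliaferro and Zhang \cite{TZ} and Taliaferro \cite{T}. There the coefficient $K$ is constructed together with the solution. Here the equation is given, so the bubbles have to keep one another in equilibrium. Heuristically, a bubble of width $\delta$ on a background of height $b$ has excess energy $c_1\delta^s-c_2b\delta^m$. If $s<m$, the critical width tends to $0$ as $b\to\infty$. Hence each bubble can carry a much smaller one, and towers of any height can be formed. We place such towers along a chain under constant tension for Theorem~\ref{T1}, and at the vertices of a self-similar sequence of polygons for Theorem~\ref{T2}.

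Several ingredients have precedents. Finite towers for Yamabe-type equations were built in \cite{MPV,P}, and infinite configurations of bubbles in \cite{S,LWX}. The balance between absorption and the attraction of many neighboring bubbles is used in \cite{CWY,MW,YZ}. The special role of $N=6$, where the background must equal half the potential, goes back to Druet \cite{D}. Theorem~\ref{T3} follows the method of moving spheres with an auxiliary function, as in \cite{CL2,LZ,M}.

Section 2 contains the proof of Theorem~\ref{T3}. In Section 3 we construct towers, with estimates independent of their height. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Upper Bounds and Asymptotic Symmetry}

We use the standard fact that a positive solution of $-\Delta w+Cw\ge0$ in a punctured ball has a positive lower limit at the center. Theorem~\ref{T3} rests on the following lemma.

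\begin{lem}\label{spheres}
Let $1\le a<p$, $0<\theta<1$, $2+\theta\le2ma$, $\eta\ge0$ and $0<R_0<\min\{R,|y_0|\}$. Suppose $v\in C^2(\overline{B_R}\setminus\{y_0\})$ satisfies
\[
v^p-\eta v^a\le-\Delta v\le v^p,\qquad v\ge b>0,
\]
and $v\le K$ in $B_{R_0}$. If $2K(R_0/R)^{2m}<b$ and $2\eta R_0^2(2K)^a<\theta(2m-\theta)b$, then $y\cdot\nabla v+mv\ge0$ in $B_{R_0}$.
\end{lem}

We first deduce the theorem.

\medskip\noindent{\bf Proof of Theorem~\ref{T3}.}
Let $u$ solve \eqref{int}. Since $t^p+\lambda t^q\ge-Ct$, we have $u\ge c>0$ near $0$. Fix $m<s'<\min\{s,m+1\}$ and put $a=p-s'/m$. Then $2ma>2$, and $u^p-Cu^a\le-\Delta u\le u^p$ near $0$.

Let $x_k\to0$, $\delta_k\to0$ and $v_k(y)=\delta_k^mu(x_k+\delta_ky)$. These functions satisfy the inequalities of Lemma~\ref{spheres} with $\eta=C\delta_k^{s'}$ and $b=c\delta_k^m$, on balls of radius comparable to $1/\delta_k$. Suppose $v_k\to v$ in $C^1$ on a closed ball with center $z$ which avoids the singular points of the $v_k$. As $s'>m$, the lemma applies for large $k$ and gives, in this ball,
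\begin{equation}\label{ball}
(y-z)\cdot\nabla v(y)+mv(y)\ge0 .
\end{equation}

Assume $|\bar x_k|^mu(\bar x_k)\to\infty$ with $\bar x_k\to0$. Let $x_k$ maximize $(|\bar x_k|/2-|x-\bar x_k|)^mu(x)$ on $B(\bar x_k,|\bar x_k|/2)$, and let $\delta_k=u(x_k)^{-1/m}$. Then $v_k\le2^m$ on balls which exhaust $\R^N$. A subsequence converges to an entire solution of $-\Delta v=v^p$ with $v(0)=1$. Now \eqref{ball} holds for all $y$ and $z$, so $\nabla v=0$, which is absurd. Hence $u=O(|x|^{-m})$. The same argument proves (ii), because the functions $r^mu(rx)$ satisfy the same inequalities, with uniform constants, on each compact subset of $\rn$.

Next take $x_k=0$ and any $\delta_k\to0$. By the upper bound and Harnack's inequality, a subsequence of $v_k/v_k(e_N)$ converges locally uniformly in $\R^N\setminus\{0\}$ to a positive function. If $v_k(e_N)\to0$, the limit is harmonic, hence radial. Otherwise it is a multiple of a function $v$ satisfying \eqref{ball} whenever $|y-z|<|z|$. Taking $z=te$ and $t\to\infty$, we get $e\cdot\nabla v(y)\le0$ whenever $e\cdot y>0$. So $v$ is again radial, and \eqref{cgs} follows. \hfill$\square$

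\medskip\noindent{\bf Proof of Lemma~\ref{spheres}.}
For $0<\rho\le R_0$ and $\rho\le|y|\le R$, put $t=\rho/|y|$ and
\[
v_\rho(y)=t^{2m}v(t^2y),\qquad h_\rho=\tfrac b2(1-t^\theta),\qquad w_\rho=v-v_\rho-h_\rho .
\]
As $w_\rho=0$ on $\partial B_\rho$, it suffices to show $w_\rho\ge0$ and differentiate there.

{\bf Step 1.} For $|y|\le R_0/2$ we have
\[
v-v_\rho=(1-t^{2m})v(y)+t^{2m}\big(v(y)-v(t^2y)\big)\ge(1-t)(b-C\rho).
\]
For $|y|\ge R_0/2$ we have $v_\rho\le C\rho^{2m}$. Thus $w_\rho\ge0$ for small $\rho$.

{\bf Step 2.} Suppose $w_\rho\ge0$. Where $v_\rho\le b/2$, which includes $\partial B_R$, we have $w_\rho\ge\frac b2t^\theta$. Where $v_\rho>b/2$, the function $\psi=v_\rho+h_\rho$ is at most $2Kt^{2m}$, so
\[
\eta\psi^a<\tfrac b2\theta(2m-\theta)\rho^\theta|y|^{-2-\theta}=\Delta h_\rho .
\]
Since $-\Delta v_\rho\le v_\rho^p$, we get $-\Delta\psi<\psi^p-\eta\psi^a$, and hence $-\Delta w_\rho+Cw_\rho>0$ in that region. Therefore $w_\rho>0$ for $|y|>\rho$, its lower limit at $y_0$ is positive, and $\partial_rw_\rho>0$ on $\partial B_\rho$ by Hopf's lemma. So the set of $\rho$ with $w_\rho\ge0$ is open in $(0,R_0]$. It is also closed, and the lemma follows. \hfill$\square$

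\section{Existence of Bubble Towers}

From now on we multiply $u$ by a constant, so that the coefficient of $u^p$ becomes $\kappa=N(N-2)$. Then $U(y)=(1+|y|^2)^{-m}$ solves $-\Delta U=\kappa U^p$. Put
\[
A_0=\kappa\int U^p=2m|S^{N-1}|,\qquad A_1=\int U^{q+1},\qquad A=\frac{sA_1}{m(q+1)A_0},
\]
and $D=x\cdot\nabla+m$. A function is called \emph{even} if it is even in each of $x_1,\dots,x_{N-1}$. We write $a\asymp b$ for $C^{-1}b\le a\le Cb$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_1}$, and set
\[
G=(1-\chi)|x|^{-2m},\qquad\sigma_*=-\Delta G .
\]

The next proposition says that, seen from outside, a tower of any height placed in a field $\e^mh$ acts as a point charge $\e^m\ell$, subject to two balancing conditions. We state it as a fixed point scheme, so that infinitely many copies can be combined in one application of the Schauder-Tychonoff theorem.

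\begin{prop}\label{cell}
Let $\frac12\le s<m$ and $L\ge1$. There are $\bar\e,C>0$, depending only on $N,s,L$, such that the following holds. Let $0<\e\le\bar\e$ and let $n\ge0$ be an integer. Let $V\in C^1(\overline{B_1})$ be even, with $L^{-1}\le V\le L$ and $|\nabla V|\le L\e$; if $n=0$, we also allow $V\equiv0$. Put
\[
f(x,u)=\kappa u_+^p-\e^{2m-s}V(x)u_+^q .
\]
Let $\mathcal D$ be the set of pairs $(\ell,h)$ with $\ell\in[\frac12,2]$, $h$ even and $\|h\|_{C^{1,1/2}(\overline{B_1})}\le L$, with the $C^1$ topology for $h$. Then there are a nonempty compact convex subset $\mathcal K$ of a Fr\'echet space and continuous maps on $\mathcal K\times\mathcal D$,
\[
(\xi,\ell,h)\mapsto\tilde\xi\in\mathcal K,\quad z\in C^1(\R^N),\quad\sigma\in C(\R^N),\quad R_1,R_2\in\R,
\]
with these properties.

(a) The functions $z$ and $\sigma$ are even and supported in $\overline{B_2}$. We have $0\le z\le Cz(0)$, $z\le C\e^m$ outside $B_1$, and
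\[
\|\e^{-m}\sigma-\ell\sigma_*\|_\infty+|R_1|+|R_2|\le C\e^{1/4},
\]
\[
z(0)\ge C^{-1}\e^{-m},\qquad\log z(0)\asymp(1-\gamma)^{-n}|\log\e| .
\]

(b) Suppose that $\tilde\xi=\xi$ and
\begin{equation}\label{scale}
h(0)-AV(0)\ell^{\gamma-1}+R_1=0 .
\end{equation}
Then, with $u=z+\e^mh$ in $B_1$,
\[
-\Delta z=\one_{B_1}f(x,u)-\sigma+E,
\]
where $E$ is bounded and supported in $B_{1/2}$. Moreover $E=0$ if either
\begin{equation}\label{force}
\partial_Nh(0)+R_2=0,
\end{equation}
or $\int E\,(\partial_Nu+\tau Du)=0$ for some $|\tau|\le1$.
\end{prop}

\begin{proof}
No constant below depends on $n$. Put $\eta=\e^{1/4}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$.

{\bf Step 1. One bubble.} Let $Y$ be the space of even $g$ with $\|g\|_Y=\|\langle y\rangle^Ng\|_{L^{2N}}<\infty$. Let $X$ be the space of their Newtonian potentials, with $\|\phi\|_X=\|\Delta\phi\|_Y$. H\"older's inequality and elliptic regularity give
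\begin{equation}\label{X}
|\phi|+\langle y\rangle|\nabla\phi|\le C\|\phi\|_XU,\qquad\|\phi\|_{C^{1,1/2}(B_1)}\le C\|\phi\|_X .
\end{equation}
Closed balls of $X$ are compact in $C^1_{loc}$, and $\phi\mapsto U^{p-1}\phi$ is compact from $X$ to $Y$. So $-\Delta-p\kappa U^{p-1}:X\to Y$ is Fredholm of index $0$. By the nondegeneracy of $U$ \cite{BE}, its kernel is spanned by $Z_0=DU$ and $Z_1=\partial_NU$. Its range therefore consists of the $g$ orthogonal to $Z_0$ and $Z_1$. Note that $Z_0(0)\ne0$, $\partial_NZ_1(0)\ne0$ and $Z_1(0)=\partial_NZ_0(0)=0$. Thus for $g\in Y$ and $\alpha\in\R$ there are unique $\phi\in X$ and $c',c''\in\R$ with
\begin{equation}\label{lin}
\begin{gathered}
-\Delta\phi-p\kappa U^{p-1}\phi=g+\one_{B_2\setminus B_1}(c'Z_0+c''Z_1),\\
\phi(0)=0,\qquad\partial_N\phi(0)=\alpha .
\end{gathered}
\end{equation}
The solution is linear in $(g,\alpha)$, and $\|\phi\|_X\le C(\|g\|_Y+|\alpha|)$.

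{\bf Step 2. The tower.} Let $\mathcal K$ consist of all $\xi=(\phi_0,\dots,\phi_n,\theta_1,\dots,\theta_n)$ with $\|\phi_i\|_X\le\eta$ and $\theta_i\in[\frac12,2]$. Define the widths by
\[
\delta_0^m=\ell\e^m,\qquad\delta_i^{m-s}=\theta_iAV(0)\e^{2m-s}\delta_{i-1}^m\quad(1\le i\le n).
\]
Put $\rho_0=1$, $\rho_i=\sqrt{\delta_i\delta_{i-1}}$, $\e_i=\delta_i/\rho_i$ and $\rho_{n+1}=\e_{n+1}=0$. Then $\e_0\asymp\e$ and
\begin{equation}\label{widths}
\e^{2m-s}\delta_i^s\asymp\e_i^{2m}\quad(i\ge0),\qquad\delta_i/\delta_{i-1}=\e_i^2,\quad\e_i^{1-\gamma}\asymp\e_{i-1}\quad(i\ge1).
\end{equation}
The last relation follows by dividing two consecutive instances of the first. In particular $\e_i\le\e_{i-1}/2$ and $|\log\delta_n|\asymp(1-\gamma)^{-n}|\log\e|$. Set
\[
z_i(x)=\delta_i^{-m}(U+\phi_i)(x/\delta_i),\qquad S_i=\sum_{k\ge i}z_k,\qquad H_i=\e^mh+\sum_{k<i}z_k,
\]
\[
z=\chi S_0,\qquad\sigma=2\nabla\chi\cdot\nabla S_0+S_0\Delta\chi .
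\]
Thus $u=S_i+H_i$ in $B_1$. By \eqref{X} and \eqref{widths}, $z(0)\asymp\delta_n^{-m}$, and $\e^{-m}S_0=\ell|x|^{-2m}+O(\eta)$ in $C^1(\overline{B_2}\setminus B_1)$. This gives the assertions of (a) about $z$ and $\sigma$.

In the variable $y=x/\delta_i$, the shell $\rho_{i+1}<|x|<\rho_i$ becomes $\Omega_i=\{\e_{i+1}<|y|<1/\e_i\}$. There
\[
|\delta_i^mu-U-\phi_i|\le C\e_i^{2m}+C(\e_{i+1}/|y|)^{2m}\le C\omega_iU,
\]
where $\omega_i=\min\{1,\ \e_i\langle y\rangle+\e_{i+1}/|y|\}$. Write $f_i(y)=\delta_i^{m+2}f(x,u(x))$. By \eqref{widths}, the absorption part of $f_i$ is at most $C\e_i^{2m}U^q\le C\e_i^{2m}U^{p-1}\le C\omega_iU^p$ on $\Omega_i$. Outside $\Omega_i$ we have $\omega_i=1$. Hence
\[
g_i:=\one_{\Omega_i}f_i-\kappa U^p-p\kappa U^{p-1}\phi_i
\]
satisfies
\begin{equation}\label{gi}
|g_i|\le C(\eta^2+\omega_i)U^p,\qquad\|g_i\|_Y\le C(\eta^2+\e_i+\e_{i+1}^{1/2})\le C\eta^2 .
\end{equation}
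Let $F(x,u)=\int_0^uf(x,t)\,dt$. Summing over the shells, and using $s\ge\frac12$ and $U^{q+1}\le U^p$, we obtain
\begin{equation}\label{moments}
\begin{aligned}
&\int_{B_{\rho_i}}f=\delta_i^m(A_0+O(\eta)),&&\int_{B_{\rho_i}}|x|^t|f|\le C\delta_i^{m+t}\quad(0\le t\le1),\\
&\int_{B_{\rho_i}}u_+^{q+1}=\delta_i^s(A_1+O(\eta)),\quad&&\rho_i\int_{\partial B_{\rho_i}}|F|\le C\e_i^{2m+2}.
\end{aligned}
\end{equation}

{\bf Step 3. The Pohozaev integrals.} Define
\[
P_i=-\int_{B_{\rho_i}}f\,DS_i,\qquad Q_i=-\int_{B_{\rho_i}}f\,\partial_NS_i .
\]
Write $S_i=u-H_i$ and integrate by parts; no equation for $u$ is needed. Since $m(p+1)=N$ and $m(q+1)=N-s$,
\begin{align*}
P_i&=\int_{B_{\rho_i}}f\,DH_i-\frac{\e^{2m-s}}{q+1}\int_{B_{\rho_i}}(sV+x\cdot\nabla V)u_+^{q+1}-\rho_i\int_{\partial B_{\rho_i}}F,\\
Q_i&=\int_{B_{\rho_i}}f\,\partial_NH_i-\frac{\e^{2m-s}}{q+1}\int_{B_{\rho_i}}\partial_NV\,u_+^{q+1}-\int_{\partial B_{\rho_i}}F\,\frac{x_N}{\rho_i}.
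\end{align*}
We have $DH_0=\e^m(mh(0)+O(|x|))$ and $\partial_NH_0=\e^m(\partial_Nh(0)+O(|x|^{1/2}))$. So by \eqref{moments}, the numbers $R_1,R_2$ defined by
\[
P_0=mA_0\ell\e^{2m}\big(h(0)-AV(0)\ell^{\gamma-1}+R_1\big),\qquad Q_0=A_0\ell\e^{2m}\big(\partial_Nh(0)+R_2\big)
\]
are $O(\eta)$. This completes (a).

Let $i\ge1$. On $B_{\rho_i}$ we have $|x|/\delta_{i-1}\le\e_i$. By \eqref{X} and $\nabla U(0)=0$,
\[
DH_i=m\delta_{i-1}^{-m}(1+O(\eta)),\qquad\partial_NH_i=\delta_{i-1}^{-m-1}\big(\partial_N\phi_{i-1}(0)+O(\eta^2)\big)
\]
there. We now use \eqref{moments}, the bound $\partial_N\phi_{i-1}(0)=O(\eta)$, and the identities $\rho_i=\e_i\delta_{i-1}$ and $\theta_iAV(0)\e^{2m-s}\delta_i^s=\e_i^{2m}$. They give
\begin{equation}\label{PQ}
\frac{P_i}{mA_0\e_i^{2m}}=1-\frac1{\theta_i}+O(\eta),\qquad\frac{\delta_{i-1}Q_i}{A_0\e_i^{2m}}=\partial_N\phi_{i-1}(0)+O(\eta^2).
\end{equation}

{\bf Step 4. The map $\xi\mapsto\tilde\xi$.} Put $\alpha_n=0$ and, for $1\le i\le n$,
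\[
\tilde\theta_i=\theta_i-\frac{\theta_iP_i}{mA_0\e_i^{2m}},\qquad\alpha_{i-1}=\partial_N\phi_{i-1}(0)-\frac{\delta_{i-1}Q_i}{A_0\e_i^{2m}} .
\]
Let $\tilde\phi_i$ solve \eqref{lin} with data $(g_i,\alpha_i)$. By \eqref{gi} and \eqref{PQ}, $\tilde\theta_i=1+O(\eta)$ and $\|\tilde\phi_i\|_X\le C\eta^2$. So $\tilde\xi\in\mathcal K$ for small $\e$. All our maps are continuous by dominated convergence.

Suppose $\tilde\xi=\xi$. Then $P_i=Q_i=0$ for $i\ge1$, and
\[
-\Delta S_i=\one_{B_{\rho_i}}f+\sum_{k\ge i}E_k,\qquad E_k=\delta_k^{-m-2}\big(\one_{B_2\setminus B_1}(c_k'Z_0+c_k''Z_1)\big)(x/\delta_k).
\]
By \eqref{X}, the boundary terms at infinity in Rellich's identities vanish, so $\int\Delta S_i\,DS_i=\int\Delta S_i\,\partial_NS_i=0$. If $E_k=0$ for all $k>i$, this reads
\[
\int E_i\,DS_i=P_i,\qquad\int E_i\,\partial_NS_i=Q_i .
\]
For $1<|y|<2$ we have $\delta_i^mS_i(\delta_iy)=U+O(\eta)$ in $C^1$, and $Z_0,Z_1$ are orthogonal on this annulus. Hence $P_i=Q_i=0$ forces $E_i=0$. By descending induction $E_n=\dots=E_1=0$, and the equation in (b) holds with $E=E_0$. Conditions \eqref{scale} and \eqref{force} say that $P_0=0$ and $Q_0=0$, so together they give $E=0$. Finally, $\partial_Nu+\tau Du=\delta_0^{-m-1}(Z_1(x/\delta_0)+O(\eta))$ on the support of $E$. So the last condition in (b) can take the place of $Q_0=0$.
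\end{proof}

\section{Proof of Theorem~\ref{T1}}

We must solve $-\Delta u=\kappa u^p-\mu|x|^{-s}u^q$ for a given $\mu>0$. Put $\nu=2m\ge2$ and $\zeta=\sum_{l\ge1}l^{-\nu}$. For $\ba=(\ell_j-1,g_j)_{j\in\Z}$ in a small ball of $\ell^\infty$, let $t_0=0$, $t_{j+1}=t_j+1+g_j$, and
\[
\mathcal F(\ba)_j=\Big(\sum_{k\ne j}\frac{\ell_j\ell_k}{|t_k-t_j|^\nu}-2\zeta\ell_j^\gamma,\ \ \sum_{i\le j<k}\frac{\ell_i\ell_k}{(t_k-t_i)^{\nu+1}}-\zeta\Big).
\]
The first component will govern the width of the $j$-th tower. The second measures the tension of the chain across the $j$-th gap. We have $\mathcal F(\ba)=\mathcal L\ba+O(\|\ba\|_\infty^2)$ in $\ell^\infty$, where $\mathcal L$ is the convolution with a summable sequence of $2\times2$ matrices.

\begin{lem}\label{chain}
If $s>\frac{N-2}{N-1}$, then $\mathcal L$ has an inverse which is also a convolution with a summable sequence.
\end{lem}

The lemma is proved at the end of the section. Fix $0<a_0\le\frac1{10}$ such that $\|\ba-\mathcal L^{-1}\mathcal F(\ba)\|_\infty\le a_0/2$ whenever $\|\ba\|_\infty\le a_0$.

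\medskip\noindent{\bf Proof of Theorem~\ref{T1}.}
{\bf Step 1. The unknowns.} For small $\e>0$ define $V_0$ and $d$ by
\[
AV_0=2\zeta\,10^{-\nu},\qquad\mu d^s=V_0\e^{2m-s}.
\]
Then $d\le\e$, because $s<m$. Given $\ba$, put
\[
x_j=e^{10dt_j}e_N,\qquad r_j=d|x_j|,\qquad\mathcal O=\rn\setminus\bigcup_jB(x_j,r_j).
\]
The balls $B(x_j,2r_j)$ are disjoint. The change of variables $r_j^mu(x_j+r_jy)$ turns our nonlinearity into that of Proposition~\ref{cell}, with $V(y)=V_0|e_N+dy|^{-s}$. For any function $w$ write $w^j(y)=\e^{-m}r_j^mw(x_j+r_jy)$.

Let $\vartheta(x)$ be the angle between $x$ and $e_N$, and put
\[
\omega=1+\frac\vartheta d,\qquad\rho=d|x|\omega,\qquad\Psi=\Big(\frac\e{d|x|}\Big)^m\omega^{-\alpha},\qquad\frac{N-3}2<\alpha<N-3 .
\]
We have $m\le N-3$ and $\omega\le2/d$, and $d$ is a multiple of a power of $\e$. So we can fix $\alpha$ so close to $N-3$ that
\begin{equation}\label{small}
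\rho^2\Psi^{p-1}=\e^2\omega^{2-2\alpha/m}\le C\e,\qquad\rho^2|x|^{-s}\Psi^{q-1}\le C(d\omega)^s\e^{1-s/2}.
\end{equation}
Let $\mathcal W$ be the set of even functions $w$ on $\overline{\rn}\setminus\{0\}$ which vanish on the boundary and satisfy
\[
\|w(x+\rho(x)\,\cdot\,)\|_{C^{1,1/2}}\le M\Psi(x)\quad\text{for all }x .
\]
The norm is taken over the part of $B_{1/10}$ where the function is defined, and $M$ is chosen in Step 2. This set is convex and compact in $C^1_{loc}$. For a suitable $L=L(M)$, let $\mathcal K_j$ be the set of Proposition~\ref{cell} with $n=n_j$. We work on the compact convex set
\[
\mathcal X=\mathcal W\times\{\|\ba\|_\infty\le a_0\}\times\prod_j\mathcal K_j ,
\]
with the product topology, also on the sequences $\ba$. Given $(w,\ba,(\xi_j))\in\mathcal X$, the proposition with data $(\xi_j,\ell_j,w^j)$ yields $\tilde\xi_j,z_j,\sigma_j,R_{1,j}$. Put
\[
\hat z=\sum_jr_j^{-m}z_j\Big(\frac{x-x_j}{r_j}\Big),\qquad\hat\sigma=\sum_jr_j^{-m-2}\sigma_j\Big(\frac{x-x_j}{r_j}\Big),\qquad u=w+\hat z .
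\]
Below, $o(1)$ refers to $\e\to0$ and is uniform in $j$, in $(n_j)$ and on $\mathcal X$.

{\bf Step 2. The outer problem.} Let $\Lambda=\one_{\mathcal O}\,\mu|x|^{-s}|u|^{q-1}\ge0$, where $|u|^0=1$. We solve
\begin{equation}\label{outer}
-\Delta\tilde w+\Lambda\tilde w=\hat\sigma+\one_{\mathcal O}\kappa u_+^p-\Lambda\hat z\ \text{ in }\rn,\qquad\tilde w=0\ \text{ on }\partial\rn\setminus\{0\}.
\end{equation}
On $\mathcal O$ we have $|u|\le C\Psi$. By \eqref{small} and Proposition~\ref{cell}(a), the right side equals $\hat\sigma+o(1)\rho^{-2}\Psi$. For small $\e$ we have $|\hat\sigma|\le C_0\rho^{-2}\Psi$ and $\Lambda\le C_0\rho^{-2}$, with $C_0$ independent of $M$. (When $s=2$, the bound for $\Lambda$ does not involve $u$.)

Let $\psi$ solve $(m^2-\Delta_{S^{N-1}})\psi=d^{-2}\omega^{-2-\alpha}$ on $S^{N-1}$. The Green function is positive and at most $C\,\mathrm{dist}^{3-N}$, and $0<\alpha<N-3$. So $0<\psi\le C\omega^{-\alpha}$. Thus $\bar\Psi=(\e/(d|x|))^m\psi$ satisfies $-\Delta\bar\Psi=\rho^{-2}\Psi$ and $\bar\Psi\le C\Psi$. With this barrier, exhaustion gives a solution of \eqref{outer} with $|\tilde w|\le C\Psi$. Comparison with small multiples of $1+|x|^{-2m}$ shows that it is the only solution which is $O(|x|^{-m})$. By $W^{2,2N}$ estimates, $\tilde w\in\mathcal W$ for a large $M$ independent of $\e$. By uniqueness and compactness, $\tilde w$ depends continuously on the point of $\mathcal X$.

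{\bf Step 3. The limit equations.} We claim that
\begin{equation}\label{limit}
\tilde w^j=W_j+o(1)\ \text{ in }C^1_{loc}(\R^N),\qquad W_j(y)=\sum_k\ell_kG\big(y-10(t_k-t_j)e_N\big).
\end{equation}
Take any sequence of data with $\e\to0$, and pass to a subsequence along which $\tilde w^j$ and all the $\ell_{j+k}$ and $g_{j+k}$ converge. By \eqref{outer} and Proposition~\ref{cell}(a), the limit of $\tilde w^j-W_j$ is harmonic in $\R^N$. It is bounded, and it tends to $0$ with increasing distance from the axis. So it vanishes, which proves \eqref{limit}. As $G(0)=0$, it follows that
\[
\mathcal E'_j:=10^\nu\ell_j\big(\tilde w^j(0)-AV_0\ell_j^{\gamma-1}+R_{1,j}\big)
\]
is the first component of $\mathcal F(\ba)_j$, up to $o(1)$.

Write $v=|x|^m\tilde w$ and $t=\log|x|$, and consider the Pohozaev integral
\[
\mathcal H_j=\int_{S^{N-1}_+}\Big(\frac{|\nabla_Sv|^2+m^2v^2-v_t^2}2-\frac{\kappa v_+^{p+1}}{p+1}+\frac{\mu|v|^{q+1}}{q+1}\Big)
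\]
over the hemisphere $|x|=e^{4d}|x_j|$. This hemisphere avoids the support of $\hat z$. By \eqref{small}, the integrand is at most $C(\e/d)^{2m}d^{-2}\omega^{-2\alpha-2}$, and the terms without derivatives carry an extra factor $o(1)$ where $\omega$ is bounded. Since $2\alpha+2>N-1$, \eqref{limit} gives
\[
d\,\e^{-2m}\mathcal H_j=\frac12\int_{\{y_N=4\}}\big(|\nabla'W_j|^2-(\partial_NW_j)^2\big)\,dy'+o(1).
\]
The Fourier transform of $|y|^{-2m}$ in $y'$ is $c|\tau|^{-1}e^{-|\tau||y_N|}$. By Plancherel's theorem, products of two charges on the same side of the hyperplane cancel. The remaining terms sum to
\[
c_N\sum_{i\le j<k}\ell_i\ell_k(t_k-t_i)^{1-N},\qquad c_N>0 .
\]
Put $\mathcal E_j''=c_N^{-1}d\,\e^{-2m}\mathcal H_j-\zeta$ and $\mathcal E=(\mathcal E'_j,\mathcal E''_j)_j$. We have shown that $\mathcal E=\mathcal F(\ba)+o(1)$ in $\ell^\infty$.

{\bf Step 4. The fixed point.} Fix $\e$ small, independently of $(n_j)$. Then
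\[
(w,\ba,(\xi_j))\mapsto(\tilde w,\ \ba-\mathcal L^{-1}\mathcal E,\ (\tilde\xi_j))
\]
maps $\mathcal X$ into itself. It is continuous because $\mathcal L^{-1}$ has a summable kernel. By the Schauder-Tychonoff theorem it has a fixed point, at which $\mathcal E=0$.

By \eqref{limit}, $w^j\ge c>0$ in $B_1$, so $u>0$ in each $B(x_j,r_j)$. The equation $\mathcal E_j'=0$ is \eqref{scale}. Proposition~\ref{cell}(b) and \eqref{outer} therefore give
\[
-\Delta u=\kappa u_+^p-\mu|x|^{-s}|u|^{q-1}u+\sum_j\hat E_j ,
\]
where $\hat E_j$ is the rescaled function $E$ of the $j$-th tower. Multiply by $Du$ and integrate between two consecutive hemispheres. Since $\mathcal H_j=\mathcal H_{j-1}$, we get $\int\hat E_j\,Du=0$. In the variable $y=(x-x_j)/r_j$, the operator $D$ becomes $d^{-1}(\partial_N+dD)$. Hence $\hat E_j=0$ by Proposition~\ref{cell}(b).

The function $u_-$ is subharmonic, vanishes on the boundary and is $O(|x|^{-m})$. So $u_-=0$, and $u$ is a positive classical solution. The upper bound in (i) follows from $w\in\mathcal W$ and Proposition~\ref{cell}(a). We have $-\Delta u+C|x|^{-2}u\ge0$, and $|x|^mu\ge c$ on each $B(x_j,r_j)$, so the lower bound follows by Hopf's barrier argument in each dyadic shell. Part (ii) is contained in Proposition~\ref{cell}(a). Finally $e^{11dj}\le|x_j|\le e^{9dj}$ for $j<0$, whatever the sequence $(n_j)$. So $n_j$ can be chosen such that $u(x_j)\ge|j|\varphi(|x_j|)$ for all $j<0$. \hfill$\square$

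\medskip\noindent{\bf Proof of Lemma~\ref{chain}.}
By Wiener's lemma, it suffices to show that the symbol of $\mathcal L$ is everywhere invertible. Apply $\mathcal L$ to the sequence $(\alpha'e^{2ij\theta},\alpha''e^{i(2j+1)\theta})_j$. By symmetry we may take $0\le\theta\le\pi/2$. Up to factors of modulus one, the result is
\[
\begin{pmatrix}4a-2\gamma\zeta&-2\nu b\\2b&-(\nu+1)c\end{pmatrix}\begin{pmatrix}\alpha'\\\alpha''\end{pmatrix},
\]
where
\[
a=\sum_{l\ge1}\frac{\cos^2l\theta}{l^\nu},\qquad b=\sum_{l\ge1}\frac{b_l\cos l\theta}{l^\nu},\qquad c=\sum_{l\ge1}\frac{b_l^2}{l^\nu}\ge1,\qquad b_l=\frac{\sin l\theta}{l\sin\theta}.
\]
The determinant is $4c\,[\frac{\nu+1}\nu s\zeta-(\nu+1)a+\nu b^2/c]$. As $s>\nu/(\nu+1)$, it is enough to prove
\begin{equation}\label{symb}
(\nu+1)a-\nu b^2/c\le\zeta .
\end{equation}
Equality holds at $\theta=0$. Put $\Phi=\sum l^{-\nu}\sin^2l\theta$ and $\Theta=\sum l^{-\nu-2}\sin^2l\theta$. Then $a=\zeta-\Phi$, $b^2/c=\Theta'^2/(4\Theta)$ and $\Theta''=2\zeta-4\Phi$. So \eqref{symb} says that
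\[
\Xi:=\nu\Theta'^2-4\Theta\big(\nu\zeta-(\nu+1)\Phi\big)\ge0 .
\]
We have $\Xi(0)=0$ and $\Xi'=4[(\nu+1)\Theta\Phi'-(\nu-1)\Theta'\Phi]$. With $x=\sin\theta$, it remains to show that
\begin{equation}\label{two}
x\Theta_x\le2\Theta,\qquad(\nu+1)\,x\Phi_x\ge2(\nu-1)\Phi .
\end{equation}

Let $K=(\sinh^2t+x^2)^{-1}$. Since $\sum_le^{-2lt}\sin^2l\theta=\frac14x^2K\coth t$, we have
\[
\Phi=c_\nu x^2\int_0^\infty t^{\nu-1}K\coth t\,dt,\qquad c_\nu>0 .
\]
The same formula with $\nu+2$ in place of $\nu$ shows that $\Theta/x^2$ decreases, which is the first inequality in \eqref{two}. Next, $\coth t\cdot x\partial_x(x^2K)=-x^2K_t$, so
\[
x\Phi_x=(\nu-1)c_\nu x^2\int_0^\infty t^{\nu-2}K\,dt .
\]
Also $t\coth t\le1+t\tanh t$, and $2K\tanh t\le-K_t$ because $x\le1$. Therefore
\[
2\Phi\le c_\nu x^2\int_0^\infty t^{\nu-2}(2K-tK_t)\,dt=(\nu+1)c_\nu x^2\int_0^\infty t^{\nu-2}K\,dt .
\]
This is the second inequality in \eqref{two}. \hfill$\square$

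\section{The Case of an Interior Singularity}

We now prove Theorem~\ref{T2}. By scaling, it is enough to solve $-\Delta u=\kappa u^p-\mu u^q$ in some punctured ball for some $\mu>0$. We treat two cases together.
\begin{itemize}
\item[(A)] Condition \eqref{range} holds. We put $\Gamma(x,y)=|x-y|^{-2m}$ and $\beta=\frac{2m^2}{2m-s}$. Then \eqref{range} says exactly that $m+\frac12<\beta<2m$.
\item[(B)] $N=6$ and $s=2$. We put $\Gamma(x,y)=|x-y|^{-4}-|y|^{-4}$, and $\beta\in(4,\frac92)$ is to be chosen.
\end{itemize}
Let $k\ge3$ be odd, let $\mathcal G$ be the group of rotations of the $(x_1,x_N)$-plane by multiples of $2\pi/k$, and let $0<\varrho<1$. For a small bounded sequence $\ba=(\ell_j-1,g_j)_{j\in\Z}$, put $x_j=\varrho^j(1+g_j)e_N$ and
\[
\Pi(x)=\sum_{j\in\Z}\sum_{O\in\mathcal G}\varrho^{j\beta}\ell_j\Gamma(x,Ox_j),\qquad\Pi_j(x)=\Pi(x)-\varrho^{j\beta}\ell_j|x-x_j|^{-2m}.
\]
Let $\pi_0$ be the value of $\Pi_0(e_N)$ at $\ba=0$, and define
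\[
\mathcal F(\ba)_j=\Big(\varrho^{j(2m-\beta)}\Pi_j(x_j)-\pi_0\ell_j^{\gamma-1},\ \ \varrho^{j(2m+1-\beta)}\partial_N\Pi_j(x_j)\Big).
\]
This map commutes with the shift of indices. The contribution of the $i$-th polygon to $\mathcal F_j$, together with its first and second derivatives, is $O(\varrho^{\alpha_0|i-j|})$, where $\alpha_0=|2m-\beta|$.

\begin{lem}\label{web}
One can choose $k$ and $\varrho$, and $\beta$ in case (B), so that $\mathcal F(0)=0$, with $\pi_0>0$ in case (A) and $\pi_0=0$ in case (B).
\end{lem}

\begin{proof}
The first component of $\mathcal F(0)$ vanishes by definition. The second is $-2mT$, where
\[
T=\sum_y|y|^\beta\frac{1-y_N}{|e_N-y|^N}
\]
and $y$ runs over the points $\varrho^jOe_N\ne e_N$. As $\varrho\to0$, only the terms with $j=0$ survive, so $T>0$. As $\varrho\to1$, the points off the axis contribute $O((1-\varrho)^{-1})$. Those on the axis contribute
\[
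\sum_{j\ge1}\frac{\varrho^{j\beta}-\varrho^{j(2m+1-\beta)}}{(1-\varrho^j)^{2m+1}}\le-c(1-\varrho)^{-2m},
\]
because $\beta>m+\frac12$. So $T<0$. Both statements are locally uniform for $\beta\in(m+\frac12,2m+1)$. This settles case (A), with $k=3$.

In case (B), $\pi_0=\sum_y|y|^\beta\Gamma(e_N,y)-1$. Take first $\beta=\frac92$. Every term is at least $-C\min\{|y|^{1/2},|y|^{-1/2}\}$. Keeping a nearest neighbor of $e_N$ in its polygon, and the point $\varrho^{-1}e_N$, we get
\[
\pi_0\ge c\big(k^4+(1-\varrho)^{-4}\big)-Ck(1-\varrho)^{-1}.
\]
Fix $k$ so large that this is positive for all $\varrho$. Choose $\varrho_1<\varrho_2$ such that $T>0$ at $\varrho_1$ and $T<0$ at $\varrho_2$, for all $\beta\in[4,\frac92]$. As $\beta\downarrow4$, the terms $-|y|^{\beta-4}$ with $|y|<1$ make $\pi_0\to-\infty$, uniformly on $[\varrho_1,\varrho_2]$. The Poincar\'e-Miranda theorem gives a common zero of $T$ and $\pi_0$.
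\end{proof}

The derivative $\mathcal L=\mathcal F'(0)$ is a convolution. Its symbol $\mathcal M$, defined by $\mathcal L(z^j\mathbf c)=z^j\mathcal M(z)\mathbf c$ for $\mathbf c\in\mathbb C^2$, is analytic for $\varrho^{\alpha_0}<|z|<\varrho^{-\alpha_0}$.

\begin{lem}\label{det}
$\det\mathcal M$ does not vanish identically.
\end{lem}

\begin{proof}
For $0<r<t$, expand $\sum_O|te_N-rOe_N|^{-2m}=\sum_{l\ge0}c_lr^lt^{-2m-l}$. Here $c_l$ is the sum of the values of the Gegenbauer polynomial $C_l^{(m)}$ at the points $e_N\cdot Oe_N$. One of these points is $1$. Since $k$ is odd, the others lie in $(-1,1)$, where $C_l^{(m)}=O(l^{m-1})$. Hence $c_l\sim c\,l^{2m-1}$ with $c>0$. Summing the contributions of the polygons with index $j\ge1$, we find
\[
\mathcal M(z)=\sum_{l\ge0}c_l\frac{z\varrho^{\beta+l}}{1-z\varrho^{\beta+l}}\begin{pmatrix}1&l\\-(l+2m)&-l(l+2m)\end{pmatrix}+\mathcal M_0(z).
\]
The remainder $\mathcal M_0$ is a power series in $1/z$, convergent for $|z|>\varrho^{\alpha_0}$. In case (B) it also contains a constant matrix times $z\varrho^{\beta-4}/(1-z\varrho^{\beta-4})$. So $\mathcal M$ continues analytically along $(-\infty,-1]$, where $\mathcal M_0$ is bounded. At $z=-\varrho^{-\beta-K}$ the fraction in the sum is $-(1+\varrho^{K-l})^{-1}$. Therefore, as $K\to\infty$,
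\[
\det\mathcal M\sim c^2K^{4m+2}\Big(\frac1{(2m+1)^2}-\frac1{2m(2m+2)}\Big)\ne0.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T2}.}
{\bf Step 1. The parameters.} Put $\vartheta=\beta/m-1>0$. By Lemma~\ref{det}, there is $0<\alpha<\min\{\alpha_0,\vartheta/4\}$ such that $\det\mathcal M\ne0$ on $|z|=\varrho^\alpha$. Then $\mathcal L$ is invertible in the norm $\|\ba\|=\sup_j\varrho^{-\alpha j}|\ba_j|$, the inverse being the convolution given by the Laurent series of $\mathcal M^{-1}$. Let $\bb$ be a sequence supported in $\{j\ge J\}$. Let $\ba=\ba(\bb)$ equal $\mathcal L^{-1}\bb$ for $j\ge0$, and $0$ for $j<0$. If $J\ge1$ is fixed large enough, then
\begin{equation}\label{trunc}
|(\mathcal L\ba-\bb)_j|\le C\varrho^{\alpha_0j}\|\bb\|\le\tfrac12\varrho^{\alpha j}\|\bb\|\qquad(j\ge J).
\end{equation}
We restrict to $\|\bb\|\le\e^{1/5}$, with $\e$ small.

Fix a small $d>0$ and put $r_j=d\varrho^j$. The balls $B(Ox_j,2r_j)$ are then disjoint. They lie in the shells $\varrho^{j+1/2}<|x|<\varrho^{j-1/2}$ and avoid the negative $x_N$-axis. Set
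\[
\e_j=\e\varrho^{j\vartheta}/d,\qquad AV=d^{2m}\pi_0,\qquad\mu=V\e^{2m-s}d^{-2m}.
\]
We will solve $-\Delta u=f(u)$, where
\[
f_0(u)=\kappa u_+^p-\mu u_+^q,\qquad f=f_0\ \text{ in case (A)},\qquad f(u)=24u^2-\e^3\ \text{ in case (B)}.
\]
In case (A), $\vartheta(2m-s)=s$ gives $\mu r_j^s=V\e_j^{2m-s}$. So the change of variables $r_j^mu(x_j+r_jy)$ turns $f_0$ into the nonlinearity of Proposition~\ref{cell} with parameter $\e_j$. We use the proposition with arbitrary heights $n_j$. In case (B) we have $V=\mu=0$, and we use it with $n_j=0$; the value of $s$ then plays no role, and we may take $s=1$ there.

{\bf Step 2. The outer problem.} All functions in this step are even and $\mathcal G$-invariant. Put
\[
[w]_b=\sup_{0<r\le1}r^{-b}\|w(r\,\cdot\,)\|_{C^{1,1/2}(\overline{B_2}\setminus B_1)} .
\]
If $|g|\le|x|^{b-2}$, with $-2m<b<0$ in case (A) and $0<b<1$ in case (B), then
\begin{equation}\label{pot}
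\Big[\int\Gamma(\cdot,y)g(y)\,dy\Big]_b\le C .
\end{equation}
This applies to $b=\beta-2m$ and to $b=\beta-2m+\alpha$.

The unknowns are $\bb$, a function $w$ with $[w]_{\beta-2m}\le M\e^m$, and $\xi_j\in\mathcal K_j$ for $j\ge J$. As in Section 4, they form a compact convex set. Write $w^j(y)=\e_j^{-m}r_j^mw(x_j+r_jy)$. For $j\ge J$, Proposition~\ref{cell} with data $(\xi_j,\ell_j,w^j)$ and $L=L(M)$ yields $\tilde\xi_j,z_j,\sigma_j,R_{1,j},R_{2,j}$. For $j<J$, put $z_j=0$ and $\sigma_j=\e_j^m\ell_j\sigma_*$. Define $\hat z$ and $\hat\sigma$ as in Section 4, summing also over $\mathcal G$, and let $u=w+\hat z$. Let $\mathcal C$ be the union of the balls $B(Ox_j,r_j)$ with $j\ge J$, and let $R=\varrho^{J-1/2}$. Define
\[
\tilde w=\frac1{A_0}\int\Gamma(\cdot,y)\Big(\hat\sigma+\one_{B_R}f(u)-\one_{\mathcal C}f_0(u)\Big)dy .
\]

Let $\hat\sigma_*$ be obtained from $\hat\sigma$ by replacing every $\sigma_j$ with $\e_j^m\ell_j\sigma_*$, and let $W=A_0^{-1}\int\Gamma(\cdot,y)\hat\sigma_*\,dy$. Then $W=\e^m\Pi_j$ in $B(x_j,r_j)$. By \eqref{pot}, $[W]_{\beta-2m}\le M_0\e^m$, and we take $M=M_0+1$.

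For $|x|\asymp r_j$ outside $\mathcal C$ we have $|u|\le C\e_j^mr_j^{-m}$, hence $|f_0(u)|\le C\e_j^{m+2}r_j^{-m-2}$. In case (B), $|f(u)-f_0(u)|\le24w^2+\e^3$, because $\hat z\ge0$. Together with Proposition~\ref{cell}(a), this shows that the source of $\tilde w$ differs from $\hat\sigma_*$ by at most $C\e^{m+1/4}|x|^{\beta-2m-2+\alpha}$. By \eqref{pot},
\begin{equation}\label{close}
[\tilde w-W]_{\beta-2m+\alpha}\le C\e^{m+1/4}.
\end{equation}
In particular $[\tilde w]_{\beta-2m}\le M\e^m$ for small $\e$.

{\bf Step 3. The fixed point.} Put $\mathcal E_j=0$ for $j<J$, and for $j\ge J$ let
\[
\mathcal E_j=\Big(\frac{\tilde w^j(0)-AV\ell_j^{\gamma-1}+R_{1,j}}{d^{2m}},\ \ \frac{\partial_N\tilde w^j(0)+R_{2,j}}{d^{2m+1}}\Big).
\]
By \eqref{close} and Proposition~\ref{cell}(a), $\mathcal E_j=\mathcal F(\ba)_j+O(\e^{1/4}\varrho^{\alpha j})$ for $j\ge J$. Also $\mathcal F(\ba)_j=(\mathcal L\ba)_j+O(\e^{2/5}\varrho^{\alpha j})$. By \eqref{trunc},
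\[
\|\bb-\mathcal E\|\le\tfrac12\e^{1/5}+C\e^{1/4}\le\e^{1/5}
\]
once $\e$ is fixed small enough, independently of $(n_j)$. The continuous map $(w,\bb,(\xi_j))\mapsto(\tilde w,\bb-\mathcal E,(\tilde\xi_j))$ thus has a fixed point, at which $\mathcal E=0$. So \eqref{scale} and \eqref{force} hold for every $j\ge J$. By Proposition~\ref{cell}(b), $-\Delta\hat z=\one_{\mathcal C}f_0(u)-\hat\sigma$ in $B_R\setminus\{0\}$. Adding the equation for $w$, we get
\[
-\Delta u=f(u)\quad\text{in }B_R\setminus\{0\}.
\]

In case (A), $W\ge c\e^m|x|^{\beta-2m}$, so $u>0$ by \eqref{close}, after decreasing $\e$ if necessary. In case (B), let $b=(\e^3/24)^{1/2}$. Then $u_*=u+b$ satisfies
\[
-\Delta u_*=24u_*^2-48b\,u_* .
\]
It is positive near the origin, because $u\ge-C|x|^{\beta-4}$. In this case we replace $u$ by $u_*$ and decrease $R$.

In both cases, Proposition~\ref{cell}(a) gives $u(x_j)\ge c|x_j|^{-\beta}$ for large $j$, while $u(-re_N)=O(r^{\beta-2m}+1)$. Since $\beta>m$, the two limits in Theorem~\ref{T2} follow. In case (A), $|x_j|\asymp\varrho^j$ uniformly in $(n_j)$. So the heights can be chosen such that $u(x_j)/\varphi(|x_j|)\to\infty$. \hfill$\square$

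\end{document}
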